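\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Q*}{Question}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Prst}{\mathsf{Pr}^{L}_{\mathrm{st}}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Spec}{Spec}
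\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ShvCat}{ShvCat}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{1-affineness without quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quasi-separated schemes and algebraic spaces that are 1-affine in the sense of Gaitsgory. These are the ones on which sheaves of stable $\infty$-categories are the same as modules over the derived category. We prove that 1-affineness is equivalent to an elementary condition on powers of ideals. For a locally noetherian scheme the condition says that the irreducible components are quasi-compact, but in general it is not determined by the underlying space. The classification is deduced from a criterion for limits of rigidly-compactly generated tt-$\infty$-categories and also covers many algebraic stacks. For example, in characteristic zero the stack of $G$-bundles on a curve, with $G$ connected reductive, is 1-affine only when $G$ is a torus.
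\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quasi-coherent sheaf on an affine scheme is the same thing as a module over the ring of global functions. One categorical level higher, the analogous statement holds for far more spaces. Let $\Der(X)$ be the derived $\infty$-category of quasi-coherent complexes on a scheme or stack $X$. A \emph{sheaf of categories} on $X$ assigns a presentable $A$-linear stable $\infty$-category to each $\Spec(A) \to X$, compatibly with base change. Following Gaitsgory \cite{Gai15}, one calls $X$ \emph{1-affine} if global sections give an equivalence
\[
\{\text{sheaves of categories on } X\} \xrightarrow{\ \sim\ } \{\text{modules over } \Der(X)\}.
\]
This is the property that allows one to study $\Der(X)$-linear categories locally on $X$.

Every quasi-compact and quasi-separated algebraic space is 1-affine; see \cite[Section~2.1]{Gai15} and \cite[Section~10.2]{Lur18}. In characteristic zero, Gaitsgory proved the same for quotients of such spaces by affine algebraic groups. He also showed that the ind-scheme $\colim_n \mathbb{A}^n$ is not 1-affine. Between these results lie the schemes and stacks that are not quasi-compact, such as N\'eron models of tori and moduli stacks of bundles. They are covered by 1-affine open subspaces, but 1-affineness is not obviously a local property. As far as we know, the following has not been answered even for smooth schemes over a field:

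\begin{Q*}
Which quasi-separated schemes are 1-affine?
\end{Q*}

\noindent To state the answer, let $U \subseteq V$ be quasi-compact open subsets of $X$. On an affine chart $\Spec(A)$, their complements are cut out by finitely generated ideals $I$ and $J$, respectively. We write $U \Subset V$ if on every chart
\[
I^N \subseteq \bigcap_{n \ge 1} J^n \quad \text{for some } N.
\]
In other words, the spectrum of the $J$-adic completion of $A$ has no point over $U$.

\begin{Thm}\label{thm:intro}
A quasi-separated scheme or algebraic space $X$ is 1-affine if and only if for every quasi-compact open $U \subseteq X$ there is a quasi-compact open $V \subseteq X$ with $U \Subset V$. In that case $\Der(X)$ is dualizable, and the converse holds if $X$ is a countable union of quasi-compact open subsets.
\end{Thm}

\noindent This is part of Theorem~\ref{thm:main}, which applies to the algebraic stacks of Hypothesis~\ref{hyp:stack}. When $X$ is locally noetherian, the criterion becomes topological:
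\[
X \text{ is 1-affine} \iff \text{every irreducible component of } X \text{ is quasi-compact}.
\]
Thus there are smooth separated surfaces that are not 1-affine. In characteristic zero, $\Bun_G$ is not 1-affine for any noncommutative connected reductive group $G$. Without noetherian hypotheses there is no topological criterion. We construct two homeomorphic integral schemes of which exactly one is 1-affine; see Example~\ref{exa:homeo}. The 1-affine one has no nonzero compact objects in its derived category.

The proof takes place in tensor triangular geometry. Theorem~\ref{thm:limit} determines when the formation of module categories commutes with a limit of smashing localizations. The answer is the vanishing of certain Tate objects in the sense of Greenlees \cite{Gre01}. For sufficiency we write the tensor unit as a filtered colimit of objects that come from the individual stages. For necessity we show that 1-affineness forces an auxiliary category, the colimit of the duals of the stages, to be dualizable. We then lift the unit of one stage to compact morphisms in that category. The method of obstructing dualizability by lifting compact objects along a localization is due to Efimov \cite[Proposition~1.18 and Theorem~3.10]{Efi24}.

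\section{Limits of tt-categories}

This section collects the categorical facts that we need. We follow the conventions of \cite{Lur17}.

\begin{Not}
Let $\Prst$ be the $\infty$-category of presentable stable $\infty$-categories, with the Lurie tensor product. We write $\map$ for mapping spectra and $\cat N^\vee \coloneqq \Fun^L(\cat N, \Sp)$. A \emph{tt-$\infty$-category} is a commutative algebra $\cat C$ in $\Prst$. Its internal hom is denoted by $\hom$, and its $\infty$-category of modules in $\Prst$ by $\Mod_{\cat C}$.
\end{Not}

\begin{Rec}\label{rec:rigid}
A tt-$\infty$-category $\cat C$ is \emph{rigidly-compactly generated} if it is compactly generated and its compact objects are precisely the dualizable ones. It is then dualizable in $\Prst$. Moreover, the $\cat C$-linear functor
\[
\cat C \to \cat C^\vee, \qquad x \mapsto \map(\unit, x \otimes -)
\]
is an equivalence, since on compact objects it is the duality $\cat C^c \simeq (\cat C^c)^{\mathrm{op}}$.
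\end{Rec}

\begin{Rec}\label{rec:compact}
A morphism $x \to y$ in $\cat N \in \Prst$ is \emph{compact} if, for every map from $y$ to a filtered colimit $\colim_i z_i$, the composite $x \to \colim_i z_i$ factors through some $z_i$. We use three facts.
\begin{enumerate}
\item A functor with a colimit-preserving right adjoint preserves compact morphisms.
\item In a compactly generated category, a compact morphism factors through a compact object.
\item In a dualizable category, every object $y$ is a filtered colimit of objects $y_i$ such that the maps $y_i \to y$ are compact.
\end{enumerate}
The first two are immediate from the definition. For the third, see \cite[Section~1]{Efi24} or \cite{Ram24}.
\end{Rec}

\begin{Rec}\label{rec:idempotent}
Let $f$ be an idempotent algebra in a tt-$\infty$-category $\cat C$ and let $\cat N \in \Mod_{\cat C}$. An object $x \in \cat N$ is \emph{$f$-local} if $x \to f \otimes x$ is invertible. The $f$-local objects form a submodule $f\cat N$ which is closed under limits and colimits. The functor $f \otimes - \colon \cat N \to f\cat N$ is left adjoint to the inclusion and identifies $f\cat N$ with $f\cat C \otimes_{\cat C} \cat N$. The idempotent algebras of $\cat C$ form a poset. See \cite[Section~4.8.2]{Lur17}. Note that $\hom(f, x)$ and $\hom(x, f)$ are $f$-local for every $x \in \cat C$.
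\end{Rec}

\begin{Lem}\label{lem:lift}
Let $\cat N \in \Mod_{\cat C}$ be dualizable in $\Prst$ and let $u$ be a compact object of $f\cat N$. There are compact morphisms $y_2 \to y_1$ and $y_1 \to u$ in $\cat N$ such that $f \otimes y_2 \to u$ has a section.
\end{Lem}

\begin{proof}
Write $u$ as a filtered colimit as in Recollection~\ref{rec:compact}(c) and apply $f \otimes -$. As $u$ is compact in $f\cat N$, its identity lifts to $f \otimes y_1$ for some term $y_1$ of the diagram. Now write $y_1$ as such a colimit. For the same reason, the map $u \to f \otimes y_1$ lifts to $f \otimes y_2$ for some term $y_2$.
\end{proof}

\begin{Hyp}\label{hyp:system}
Let $(\cat C_\alpha)$ be an inverse system of rigidly-compactly generated tt-$\infty$-categories, indexed by a directed set. We assume that each transition functor is a smashing localization. That is, for $\alpha \le \beta$ the functor $\cat C_\beta \to \cat C_\alpha$ identifies $\cat C_\alpha$ with $f_\alpha^\beta \cat C_\beta$ for an idempotent algebra $f_\alpha^\beta \in \cat C_\beta$. We set $\cat C \coloneqq \lim_\alpha \cat C_\alpha$. There is an adjunction
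\[
\Loc \colon \Mod_{\cat C} \rightleftarrows \lim_\alpha \Mod_{\cat C_\alpha} : \Gamma
\]
with $\Loc(\cat M) = (\cat C_\alpha \otimes_{\cat C} \cat M)_\alpha$ and $\Gamma((\cat M_\alpha)_\alpha) = \lim_\alpha \cat M_\alpha$.
\end{Hyp}

\begin{Lem}\label{lem:counit}
For each $\alpha$ there is an idempotent algebra $f_\alpha \in \cat C$ such that the projection identifies $f_\alpha \cat C$ with $\cat C_\alpha$. The counit $\Loc \circ\, \Gamma \to \mathrm{id}$ is an equivalence.
\end{Lem}

\begin{proof}
For $\alpha \le \beta \le \gamma$, the algebra $f_\alpha^\gamma$ is the image of $f_\alpha^\beta$ under the fully faithful right adjoint of $\cat C_\gamma \to \cat C_\beta$. Hence it restricts to $f_\alpha^\beta$. Since idempotent algebras form a poset, there are no further coherences to check, and we obtain $f_\alpha$ in $\lim_{\beta \ge \alpha} \cat C_\beta = \cat C$.

Let $(\cat M_\beta)_\beta$ be a compatible family of modules with limit $\cat M$. Then $f_\alpha \cat M = \lim_{\beta \ge \alpha} f_\alpha^\beta \cat M_\beta$, and every term of this diagram maps by an equivalence to $\cat M_\alpha$. Therefore $f_\alpha \cat M \simeq \cat M_\alpha$. The case $\cat M_\beta = \cat C_\beta$ gives the first claim, and the general case then gives the second.
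\end{proof}

\begin{Def}\label{def:ll}
From now on we identify $\cat C_\alpha$ with $f_\alpha \cat C \subseteq \cat C$. We set $e_\alpha \coloneqq \fib(\unit \to f_\alpha)$, so that $e_\alpha \otimes f_\alpha = 0$. For $\beta \le \gamma$, the \emph{completed unit} is
\[
\lambda_\beta^\gamma \coloneqq \hom(e_\beta, f_\gamma) \in \cat C_\gamma.
\]
It can be computed inside $\cat C_\gamma$ as $\hom(e, \unit) \simeq \hom(e, e)$, where $e$ is the image of $e_\beta$. In particular it is an algebra. We write $\alpha \ll \beta$ if $\alpha \le \beta$ and
\[
f_\alpha \otimes \lambda_\beta^\gamma = 0 \quad \text{for all } \gamma \ge \beta.
\]
\end{Def}

\begin{Rem}\label{rem:upward}
If $\alpha \ll \beta \le \beta'$ then $\alpha \ll \beta'$. Indeed, we have $e_{\beta'} \otimes e_\beta \simeq e_{\beta'}$, so tensoring with $e_{\beta'}$ gives a map of algebras $\lambda_\beta^\gamma \to \lambda_{\beta'}^\gamma$ for each $\gamma \ge \beta'$.
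\end{Rem}

\section{Formal boundedness}

Next we introduce the geometric condition and compare it with Definition~\ref{def:ll}.

\begin{Rec}
For an algebraic stack $X$, one sets
\[
\Der(X) \coloneqq \lim_{\Spec(A) \to X} \Der(A) \quad \text{and} \quad \ShvCat(X) \coloneqq \lim_{\Spec(A) \to X} \Mod_{\Der(A)}.
\]
The stack $X$ is \emph{1-affine} if the base change functor $\Mod_{\Der(X)} \to \ShvCat(X)$ is an equivalence. If $g$ is a representable, quasi-compact and quasi-separated morphism, then the right adjoint $g_*$ of $g^*$ is left t-exact and commutes with restriction to open substacks. For a quasi-compact open immersion it commutes with every base change.
\end{Rec}

\begin{Hyp}\label{hyp:stack}
Let $X$ be an algebraic stack with quasi-affine diagonal. We assume that every quasi-compact open substack $U$ is 1-affine and that $\Der(U)$ is rigidly-compactly generated.
\end{Hyp}

\begin{Exa}\label{exa:spaces}
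Every quasi-separated scheme or algebraic space satisfies Hypothesis~\ref{hyp:stack}. Its diagonal is quasi-affine. A quasi-compact and quasi-separated algebraic space is 1-affine \cite[Section~10.2]{Lur18}, and its derived category is compactly generated, with the perfect complexes as compact objects; see \cite{BvdB03} for schemes and \cite[Section~9.6]{Lur18} in general.
\end{Exa}

\begin{Exa}\label{exa:quotients}
Over a field of characteristic zero, let $U$ be the quotient of a quasi-projective scheme by a linear action of an affine algebraic group. Then $U$ is 1-affine \cite[Section~2.2]{Gai15} and $\Der(U)$ is rigidly-compactly generated \cite[Section~3.3]{BFN10}. So Hypothesis~\ref{hyp:stack} holds for every stack whose quasi-compact open substacks have this form.
\end{Exa}

\begin{Rem}\label{rem:dictionary}
Every map from an affine scheme to $X$ factors through a quasi-compact open substack. Hence
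\[
\Der(X) \simeq \lim_U \Der(U) \quad \text{and} \quad \ShvCat(X) \simeq \lim_U \Mod_{\Der(U)},
\]
where $U$ runs through the quasi-compact opens. We are in the situation of Hypothesis~\ref{hyp:system}, with $f_U$ the pushforward of $\cO_U$. The stack $X$ is 1-affine exactly when $\Loc$ is an equivalence.
\end{Rem}

\begin{Def}\label{def:bounded}
A \emph{chart} of $X$ is a smooth morphism $\Spec(A) \to X$. Let $U \subseteq V$ be quasi-compact opens. Given a chart, choose finitely generated ideals $I, J \subseteq A$ that cut out the complements of the preimages of $U$ and $V$, respectively. We write $U \Subset V$ if on every chart
\begin{equation}\label{eq:ideals}
I^N \subseteq \bigcap_{n \ge 1} J^n \quad \text{for some } N,
\end{equation}
where $N$ may depend on the chart. We say that $X$ is \emph{formally bounded} if every quasi-compact open $U$ satisfies $U \Subset V$ for some quasi-compact open $V$.
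\end{Def}

\begin{Rem}
Condition \eqref{eq:ideals} does not depend on the choice of $I$ and $J$. It is preserved by every base change and it descends along faithfully flat ring maps. It is therefore enough to check it on one covering family of charts, for example on an affine open cover of a scheme.
\end{Rem}

\begin{Prop}\label{prop:translate}
Let $U \subseteq V$ be quasi-compact opens of $X$. Then $U \ll V$ if and only if $U \Subset V$.
\end{Prop}

\begin{proof}
Every chart factors through a quasi-compact open $W \supseteq V$. So we fix $W$, put $\lambda \coloneqq \lambda_V^W \in \Der(W)$, and show that $\lambda|_U = 0$ if and only if \eqref{eq:ideals} holds on all charts of $W$.

Suppose that $\lambda|_U = 0$. In $\Der(W)$ there is a fiber sequence $c \to \cO_W \to \lambda$ in which $c = \hom(f_V, \cO_W)$ is $f_V$-local. Let $g \colon \Spec(A) \to W$ be a chart and let $a \in I$. The map $g^*c \to A$ becomes invertible after inverting $a$, so some power $a^N$ lifts to $H^0(g^*c)$. On the other hand $g^*c \otimes_A A/J^n = 0$, because $\Spec(A/J^n)$ has no point over $V$. Thus every map $g^*c \to A/J^n$ is zero, and $a^N \in J^n$ for all $n$. Since $I$ is finitely generated, \eqref{eq:ideals} follows.

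Conversely, suppose that \eqref{eq:ideals} holds on all charts. Let $p \colon S \to W$ be a smooth morphism from a quasi-compact separated scheme, and suppose that the complement of $p^{-1}(V)$ is cut out by global functions $x_1, \dots, x_r$. Put $\lambda_S \coloneqq \hom(p^*e_V, \cO_S)$, so that
\[
p_*\lambda_S \simeq \hom(e_V, p_*\cO_S).
\]
We claim that this object lies in $\Der^{\ge -r}(W)$ and vanishes on $U$.

If $S = \Spec(A)$, then $\lambda_S$ is the limit over $n$ of the Koszul complexes on $x_1^n, \dots, x_r^n$. These are concentrated in degrees $[-r, 0]$. The cohomology of each of them is killed by a power of $J$, and hence by $I^N$. By the Milnor sequence, the cohomology of $\lambda_S$ is killed by $I^{2N}$. This proves the claim for affine $S$. In general, $\cO_S$ is a finite limit of pushforwards of structure sheaves of affine opens, and the claim follows.

Now choose a surjective chart $S_0 \to W$, with \v{C}ech nerve $p_\bullet \colon S_\bullet \to W$. The schemes $S_m$ are quasi-affine. The claim applies to all of them with the same $r$, because we can pull back the functions $x_i$ from $S_0$. By descent $\cO_W \simeq \Tot p_{\bullet *}\cO_{S_\bullet}$, and therefore $\lambda \simeq \Tot p_{\bullet *}\lambda_{S_\bullet}$. The $m$th partial totalization is a finite limit, so it vanishes on $U$. The fiber of the map from $\lambda$ to it lies in $\Der^{\ge m-r}(W)$. Hence $\lambda|_U$ lies in $\Der^{\ge m-r}(U)$ for every $m$, so it is zero.
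\end{proof}

\begin{Prop}\label{prop:noetherian}
Suppose that $X$ is locally noetherian. Then $U \Subset V$ if and only if $\overline{U} \subseteq V$. Consequently, $X$ is formally bounded if and only if its irreducible components are quasi-compact.
\end{Prop}

\begin{proof}
Charts are open maps, so taking closures commutes with passing to a chart. We may thus work in a noetherian ring $A$. Suppose that \eqref{eq:ideals} holds. By Krull's intersection theorem, $(1-j)I^N = 0$ for some $j \in J$. Then $U$ lies in the zero locus of $1-j$, which is closed and contained in $V$.

Conversely, if $\overline{U} \subseteq V$ then $1-j$ vanishes at all points of $U$ for some $j \in J$. So $(1-j)^N I^N = 0$ for some $N$. This gives $I^N = J I^N$, and hence \eqref{eq:ideals}.

For the last statement, the closure of a quasi-compact open is the union of the finitely many irreducible components that meet it. Every component meets some quasi-compact open. Finally, a closed subset is quasi-compact exactly when it is contained in a quasi-compact open.
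\end{proof}

\section{Boundedness and 1-affineness}

We first prove the criterion for the systems of Hypothesis~\ref{hyp:system} and then specialize it to stacks.

\begin{Prop}\label{prop:sufficient}
Suppose that for every $\alpha$ there is a $\beta$ with $\alpha \ll \beta$. Then $\Loc$ is an equivalence.
\end{Prop}

\begin{proof}
We begin by showing that
\begin{equation}\label{eq:orthogonal}
\hom(f_\alpha, e_\beta) = 0 \quad \text{whenever } \alpha \ll \beta.
\end{equation}
Fix $\gamma \ge \beta$, let $e \in \cat C_\gamma$ be the image of $e_\beta$, and let $h$ be the internal hom from $f_\alpha$ to $e$ in $\cat C_\gamma$. The algebra $\lambda_\beta^\gamma$ acts unitally on $e$, hence on $h$. So $h$ is a retract of $\lambda_\beta^\gamma \otimes h$. This vanishes because $h$ is $f_\alpha$-local. Mapping spectra in $\cat C$ are limits of mapping spectra in the $\cat C_\gamma$. It follows that $\map(x \otimes f_\alpha, e_\beta) = 0$ for all $x \in \cat C$, which is \eqref{eq:orthogonal}.

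The objects $c_\beta \coloneqq \hom(f_\beta, \unit)$ form a directed system over $\unit$ in $\cat C$, and $c_\beta$ is $f_\beta$-local. We claim that
\begin{equation}\label{eq:cutoff}
f_\alpha \otimes c_\beta \xrightarrow{\ \sim\ } f_\alpha \quad \text{whenever } \alpha \ll \beta.
\end{equation}
To see this, choose $\gamma$ with $\beta \ll \gamma$. By \eqref{eq:orthogonal} we have $c_\beta \simeq \hom(f_\beta, f_\gamma)$. Thus the composite $c_\beta \to \unit \to f_\gamma$ has cofiber $\lambda_\beta^\gamma$. Both this composite and the map $\unit \to f_\gamma$ become invertible after tensoring with $f_\alpha$, which gives \eqref{eq:cutoff}. The functors $f_\alpha \otimes -$ are jointly conservative on $\cat C$. So \eqref{eq:cutoff} and Remark~\ref{rem:upward} imply that $\colim_\beta c_\beta \simeq \unit$.

We deduce two properties of an arbitrary $\cat C$-module $\cat N$:
\begin{enumerate}[label=\textup{(\roman*)}]
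\item The subcategories $f_\beta \cat N$ generate $\cat N$ under colimits.
\item If $\alpha \ll \beta$, $x \in f_\alpha \cat N$ and $y \in \cat N$, then $\map(x, y) \xrightarrow{\sim} \map(x, f_\beta \otimes y)$.
\end{enumerate}
Property (i) holds because $y \simeq \colim_\beta c_\beta \otimes y$. For (ii), let $t$ be a shift of $e_\beta \otimes y$ and let $\varphi \colon x \to t$ be a map. The composite of $\varphi$ with $c_\beta \otimes x \to x$ factors through $c_\beta \otimes t = 0$. But $c_\beta \otimes x \to x$ is invertible by \eqref{eq:cutoff}, so $\varphi = 0$.

Finally, let $\eta \colon \cat M \to \Gamma\Loc(\cat M)$ be the unit of the adjunction. It is $\cat C$-linear and preserves colimits. By Lemma~\ref{lem:counit} and the triangle identity, it is an equivalence on $f_\beta$-local objects for every $\beta$. Applying (ii) to its source and target, we see that it induces an equivalence on $\map(x, y)$ whenever $x$ lies in some $f_\alpha \cat M$. By (i) for the source, $\eta$ is fully faithful. By (i) for the target, it is essentially surjective. The counit is invertible by Lemma~\ref{lem:counit}, so we are done.
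\end{proof}

\begin{Thm}\label{thm:limit}
Under Hypothesis~\ref{hyp:system}, the following are equivalent:
\begin{enumerate}
\item $\Loc \colon \Mod_{\cat C} \to \lim_\alpha \Mod_{\cat C_\alpha}$ is an equivalence;
\item $\cat C \otimes \cat E \to \lim_\alpha (\cat C_\alpha \otimes \cat E)$ is an equivalence for every $\cat E \in \Prst$;
\item for every $\alpha$ there is a $\beta$ with $\alpha \ll \beta$.
\end{enumerate}
If they hold, then $\cat C$ is dualizable in $\Prst$.
\end{Thm}

\begin{Not}
The implication from (b) to (c) uses a second category. The duals $\cat C_\alpha^\vee$ form a directed system of $\cat C$-modules. We write
\[
\cat C' \coloneqq \colim_\alpha \cat C_\alpha^\vee
\]
for its colimit in $\Mod_{\cat C}$. This is also the colimit in $\Prst$.
\end{Not}

\begin{Lem}\label{lem:predual}
The $\cat C$-module $\cat C'$ has the following properties.
\begin{enumerate}
\item For every $\gamma$ there is an equivalence of $\cat C$-modules $f_\gamma \cat C' \simeq \cat C_\gamma$.
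\item Every compact morphism of $\cat C'$ factors through an $f_\beta$-local object for some $\beta$.
\item If condition \textup{(b)} of Theorem~\ref{thm:limit} holds, then $\cat C'$ is dualizable in $\Prst$ with dual $\cat C$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\beta \ge \gamma$. A functor $\cat C_\beta \to \Sp$ is an $f_\gamma$-local object of $\cat C_\beta^\vee$ exactly when it factors through $\cat C_\gamma$. Thus $f_\gamma(\cat C_\beta^\vee) = \cat C_\gamma^\vee$. The construction $\cat N \mapsto f_\gamma \cat N$ is a base change, so it preserves colimits. Hence $f_\gamma \cat C' \simeq \cat C_\gamma^\vee$, and (a) follows from Recollection~\ref{rec:rigid}.

Let $\iota_\beta \colon \cat C_\beta^\vee \to \cat C'$ be the structure functors. They are $\cat C$-linear, so $\iota_\beta$ takes values in $f_\beta \cat C'$. A colimit in $\Prst$ is the limit of the diagram of right adjoints. For $y, z \in \cat C'$ this gives
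\[
\map(y, z) \simeq \lim_\beta \map(\iota_\beta^R y, \iota_\beta^R z) \simeq \map(\colim_\beta \iota_\beta \iota_\beta^R y, z).
\]
So $y$ is the filtered colimit of the objects $\iota_\beta \iota_\beta^R y$. A compact morphism with target $y$ factors through one of them, which proves (b).

Since each $\cat C_\alpha$ is dualizable, we have
\[
\Fun^L(\cat C', \cat E) \simeq \lim_\alpha \Fun^L(\cat C_\alpha^\vee, \cat E) \simeq \lim_\alpha (\cat C_\alpha \otimes \cat E).
\]
In particular $(\cat C')^\vee \simeq \cat C$. The functor in Theorem~\ref{thm:limit}(b) is thereby identified with the canonical functor $(\cat C')^\vee \otimes \cat E \to \Fun^L(\cat C', \cat E)$. The latter is an equivalence for all $\cat E$ exactly when $\cat C'$ is dualizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Proposition~\ref{prop:sufficient} shows that (c) implies (a). The functor in (b) is the unit of the adjunction at the module $\cat C \otimes \cat E$, so (a) implies (b).

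Assume (b). By Lemma~\ref{lem:predual}(c), both $\cat C'$ and $\cat C$ are dualizable. Fix $\alpha$, and let $u \in f_\alpha \cat C'$ correspond to the unit of $\cat C_\alpha$ under Lemma~\ref{lem:predual}(a). It is compact in $f_\alpha \cat C'$. Lemma~\ref{lem:lift} provides compact morphisms $y_2 \to y_1 \to u$ in $\cat C'$ such that $f_\alpha \otimes y_2 \to u$ has a section. By Lemma~\ref{lem:predual}(b), the map $y_2 \to y_1$ factors through an $f_\beta$-local object $z$, and we may assume $\beta \ge \alpha$. We will show that $\alpha \ll \beta$.

Let $\gamma \ge \beta$ and put $\lambda \coloneqq \lambda_\beta^\gamma$. The map $f_\gamma \otimes y_1 \to u$ is compact in $f_\gamma \cat C' \simeq \cat C_\gamma$ by Recollection~\ref{rec:compact}(a), so it factors through a compact object $p$. We obtain a factorization
\[
f_\gamma \otimes y_2 \longrightarrow z \longrightarrow p \longrightarrow u
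\]
in $\cat C_\gamma$. As $p$ is dualizable in $\cat C_\gamma$, we have $\lambda \otimes p \simeq \hom(e_\beta, p)$. This object receives no nonzero map from an $f_\beta$-local object. In particular $\lambda \otimes z \to \lambda \otimes p$ is zero. Tensoring further with $f_\alpha$, we find that $\lambda \otimes f_\alpha \otimes y_2 \to \lambda \otimes u$ is zero. This map has a section, so $\lambda \otimes u = 0$. Under the $\cat C$-linear equivalence $f_\alpha \cat C' \simeq \cat C_\alpha$, this says that $f_\alpha \otimes \lambda = 0$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $X$ satisfy Hypothesis~\ref{hyp:stack}. The following are equivalent:
\begin{enumerate}
\item $X$ is 1-affine;
\item $\Der(X) \otimes \cat E \to \lim_U (\Der(U) \otimes \cat E)$ is an equivalence for every $\cat E \in \Prst$, where $U$ runs through the quasi-compact opens;
\item $X$ is formally bounded.
\end{enumerate}
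They imply that $\Der(X)$ is dualizable. If $X$ is a countable union of quasi-compact opens, then they are equivalent to the dualizability of $\Der(X)$.
\end{Thm}

\begin{Rem}
Only the last assertion needs a further argument. It rests on the following lemma, whose proof is a variant of the classical argument of Bass and Papp on direct sums of injective modules.
\end{Rem}

\begin{Lem}\label{lem:sum}
Suppose that $X$ is the union of quasi-compact opens $U_1 \subseteq U_2 \subseteq \cdots$, and let $x \to y$ be a compact morphism in $\Der(X)$. There is an $m$ such that every composite $x \to y \to t$ with $t|_{U_m} = 0$ is zero.
\end{Lem}

\begin{proof}
Suppose not. For each $m$, choose a map $y \to t_m$ with $t_m|_{U_m} = 0$ which is nonzero on $x$. On any given $U_n$, all but finitely many $t_m$ vanish. Hence the projections exhibit $\bigoplus_m t_m$ as the product of the $t_m$ on each $U_n$, and therefore in $\Der(X)$. So the chosen maps assemble into a map $y \to \bigoplus_m t_m$. Its restriction to $x$ factors through a finite sum, although all of its components are nonzero. This is a contradiction.
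\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:dictionary} and Proposition~\ref{prop:translate}, everything except the last assertion is a special case of Theorem~\ref{thm:limit}. Suppose that $X$ is a countable union of quasi-compact opens and that $\Der(X)$ is dualizable. Let $U$ be a quasi-compact open. Lemma~\ref{lem:lift} gives compact morphisms $y_2 \to y_1 \to f_U$ in $\Der(X)$ whose composite has a section over $U$. Lemma~\ref{lem:sum} gives a quasi-compact open $V \supseteq U$ such that every composite $y_2 \to y_1 \to t$ with $t|_V = 0$ is zero. We check that $U \Subset V$.

Let $g \colon \Spec(A) \to X$ be a chart and let $a \in I$. The chart factors through a quasi-compact open $W$. By Recollection~\ref{rec:compact}, the restriction of $y_1 \to f_U$ to $W$ factors through a compact object. So $g^*y_1 \to g^*f_U$ factors through a perfect complex $P$. After multiplication by a power of $a$, the map $P \to (g^*f_U)[a^{-1}] = A[a^{-1}]$ lifts to a map $P \to A$. Let $\mathfrak b \subseteq A$ be the image on $H^0$ of the composite
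\[
g^*y_2 \to g^*y_1 \to P \to A.
\]
The section over $U$ shows that $\mathfrak b[a^{-1}] = A[a^{-1}]$, so $\mathfrak b$ contains a power of $a$. On the other hand, the induced map $g^*y_1 \to A/J^n$ is adjoint to a map $y_1 \to g_*(A/J^n)$, whose target vanishes on $V$. It is therefore zero on $g^*y_2$. Hence $\mathfrak b \subseteq J^n$ for all $n$, and \eqref{eq:ideals} follows.
\end{proof}

\begin{Rem}
We do not know whether countability can be dropped from the last assertion. It plays no role in the classification of 1-affine stacks, because Lemma~\ref{lem:predual}(b) holds for every directed set. Quasi-separatedness is used from the start, to know that restriction between quasi-compact opens is smashing. We make no claim without it.
\end{Rem}

\begin{Cor}\label{cor:noetherian}
A locally noetherian stack satisfying Hypothesis~\ref{hyp:stack} is 1-affine if and only if its irreducible components are quasi-compact. In particular, this holds for every locally noetherian scheme.
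\end{Cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:noetherian}. Locally noetherian schemes are quasi-separated, so Example~\ref{exa:spaces} applies to them.
\end{proof}

\begin{Exa}
Consider the toric surface whose maximal cones are spanned by $(n, 1)$ and $(n+1, 1)$ for $n \in \mathbb Z$. It is smooth, separated and irreducible, but not quasi-compact. Hence it is not 1-affine. Its toric boundary is an infinite chain of projective lines, which is 1-affine.
\end{Exa}

\begin{Exa}
Over an algebraically closed field of characteristic zero, let $G$ be a connected reductive group and let $\Bun_G$ be the stack of $G$-bundles on a smooth projective connected curve. It is smooth with affine diagonal, and its quasi-compact opens are quotients as in Example~\ref{exa:quotients}; see \cite{Wan11}. Its irreducible components are its connected components. If $G$ is a torus, they are quasi-compact. Otherwise each of them contains infinitely many Harder--Narasimhan strata and is not quasi-compact. Thus $\Bun_G$ is 1-affine if and only if $G$ is a torus.
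\end{Exa}

\begin{Exa}
For a field $k$, the complement of the origin in $\Spec k[x_1, x_2, \dots]$ is not 1-affine. Take $U = D(x_1)$. Any quasi-compact open $V$ lies in $D(x_1) \cup \dots \cup D(x_m)$ for some $m$. On the chart $D(x_{m+1})$ we then have $J \subseteq (x_1, \dots, x_m)$, so $\bigcap_n J^n = 0$ and \eqref{eq:ideals} fails.
\end{Exa}

\begin{Exa}\label{exa:homeo}
We finish by showing that 1-affineness is not a property of the underlying space. Let $k$ be a field, and put $K \coloneqq k(t_1, t_2, \dots)$ and $k_n \coloneqq k(t_{n+1}, t_{n+2}, \dots)$. Let $v_n$ be the $t_n$-adic valuation of $k_{n-1} = k_n(t_n)$. Let $w_n$ be the discrete valuation of $K = k_n(t_1, \dots, t_n)$ given by the order of vanishing at the origin. We define local subrings $A_n$ and $B_n$ of $K$, each containing $k_n$ and having residue field $k_n$. Start with $A_0 = B_0 = K$. Writing $\bar x \in k_{n-1}$ for the residue class of $x$, set
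\begin{align*}
A_n &\coloneqq k_n + \{x \in A_{n-1} \mid v_n(\bar x) > 0\}, \\
B_n &\coloneqq k_n + \{x \in B_{n-1} \mid v_n(\bar x) > 0 \text{ and } w_n(x) > 0\}.
\end{align*}
In both cases the second summand is stable under $x \mapsto x/(1+x)$, so it is the unique maximal ideal. It contains $t_n$ and is stable under $x \mapsto x^2/t_n$, so it is the radical of $(t_n)$. Moreover, $A_n[t_n^{-1}] = A_{n-1}$ and $B_n[t_n^{-1}] = B_{n-1}$. It follows that
\[
X \coloneqq \bigcup_n \Spec(A_n) \quad \text{and} \quad Y \coloneqq \bigcup_n \Spec(B_n)
\]
are homeomorphic integral schemes. Each is an infinite chain of points whose proper open subsets are the finite initial segments. The scheme $X$ is the well-known scheme without closed points obtained from a valuation ring; compare \cite{Sch05}.

For $m \ge n+2$, the complement of $\Spec(A_n)$ in $\Spec(A_m)$ is cut out by $t_{n+1}$, and that of $\Spec(A_{n+1})$ by $t_{n+2}$. For every $s$, the element $t_{n+1}/t_{n+2}^s$ lies in the maximal ideal of $A_{n+1}$, which is contained in $A_m$. Thus $\Spec(A_n) \Subset \Spec(A_{n+1})$, and $X$ is 1-affine. In contrast, $w_n$ is nonnegative on $B_n$, so $\bigcap_s t_n^s B_n = 0$. Hence $\Spec(K) \Subset \Spec(B_{n-1})$ fails for every $n$, and $Y$ is not 1-affine.

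Although $X$ is 1-affine, $\Der(X)$ has no nonzero compact object. Indeed, a compact object $x$ is perfect on each $\Spec(A_n)$, so its support is closed. Apply Lemma~\ref{lem:sum} to the identity of $x$ and to the maps $x \to x \otimes k(\xi)$ for $\xi \in X$. This shows that the support lies in some $\Spec(A_m)$. The only such closed subset of $X$ is empty.
\end{Exa}

\end{document}
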